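\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\numberwithin{equation}{section}

\title[Sums of powers of a Salem number]
{On the gaps between sums of powers\\ of a Salem number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R06; Secondary 11A63, 11J17, 11K16}
\keywords{Salem number, power sum, Komornik's conjecture, periodic expansion, Newman polynomial.}

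\begin{document}

\begin{abstract}
Let $1<q<2$ and let $0=y_0<y_1<\cdots$ be the finite sums of distinct nonnegative powers of $q$. Komornik conjectured that $y_{k+1}-y_k\to0$ whenever $q$ is less than the golden ratio and is not a Pisot number. We prove the conjecture for all Salem numbers, with the exact rate
\[
y_{k+1}-y_k\asymp(\log k)^{2-d},\qquad d=\deg q.
\]
In fact, every element of $\BZ[q]$ whose conjugates lie in a suitable box is such a sum. For the same $q$ we show that every element of $\BQ(q)\cap[0,\frac1{q-1}]$ has an eventually periodic expansion with digits $0,1$, and that $-q$ is a root of a polynomial with coefficients $0,1$.
\end{abstract}

\maketitle

\section{Introduction and auxiliary results}

Fix $q\in(1,2)$ and consider the sets
\[
Y_n(q)=\Bigl\{\sum_{k=0}^n a_kq^k\mid a_k\in\{0,1\}\Bigr\},\qquad Y(q)=\bigcup_nY_n(q).
\]
A bounded interval contains only finitely many of these sums, so they form an increasing sequence $0=y_0<y_1<\cdots$. How close are its consecutive terms? Erd\H os, Jo\'o and Komornik \cite{EJK90,EJK} asked for which $q$ the quantities
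\[
l(q)=\liminf_{k\to\infty}(y_{k+1}-y_k),\qquad L(q)=\limsup_{k\to\infty}(y_{k+1}-y_k)
\]
vanish.

For $l(q)$ the answer is known. Garsia \cite{Ga} showed that $l(q)>0$ if $q$ is a Pisot number. Sidorov and Solomyak \cite{SS} proved that $l(q)=0$ for large classes of algebraic numbers, and singled out Salem numbers as a case which their criteria do not reach. Building on work of Akiyama and Komornik \cite{AK}, Feng \cite{Fe} then proved that $l(q)=0$ for every non-Pisot $q\in(1,2)$.

Much less is known about $L(q)$. Let $\varphi=\frac{1+\sqrt5}2$. We have $L(q)=1$ for $q\ge\varphi$ \cite{EJK}, and Komornik conjectured that $L(q)=0$ for every non-Pisot $q<\varphi$ (see \cite[Section~1]{Fe}). This has been proved for $q\le2^{1/3}$ \cite{AK}, for $q=\sqrt2$ \cite{EK}, and for $q<\sqrt2$ with $q^2$ not Pisot \cite{Fe}. The proofs write $Y(q)$ as a sum of sets with bounded gaps, for instance $Y(q^2)+qY(q^2)$, which requires $q\le\sqrt2$. It was noted in \cite{SS} that not a single $q\in(\sqrt2,\varphi)$ was known to satisfy $L(q)=0$, and we are not aware of any example published since.

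In this paper we prove Komornik's conjecture for all Salem numbers and find the order of magnitude of every gap (Theorem~\ref{thm:gaps}). We deduce this from an arithmetic description of $Y_n(q)$, Theorem~\ref{thm:box}. The method also gives a version of Schmidt's conjecture on periodic expansions in which the digits are $0,1$ but the expansion need not be greedy (Corollary~\ref{cor:per}), and it determines which negative Salem numbers are roots of polynomials with coefficients $0,1$ (Corollary~\ref{cor:newman}). For general $q$ we do not settle Komornik's conjecture.

When a real number is expanded in a Salem base, the conjugates of the partial sums at the places on the unit circle perform a walk. Our main task is to show that the occasional freedom in the choice of a digit is enough to steer this walk, from \emph{every} starting point. We first steer one well-chosen conjugate by hand. We then force that conjugate to follow an independent random walk. This makes the remainders of the expansion smoothly distributed, and for smoothly distributed remainders all the conjugates can be steered.

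\medskip
Recall that an algebraic integer $q>1$ is a \emph{Salem number} if its other conjugates are $1/q$ and $r\ge1$ pairs $\om_j,\overline\om_j$ on the unit circle. Its degree is $d=2r+2$. \emph{Unless stated otherwise, $q$ is a Salem number with $q<\varphi$}, and all constants may depend on $q$.

For $\xi\in\BQ(q)$ let $\xi^*\in\BR$ and $\xi'\in\BC^r$ be the images of $\xi$ under $q\mapsto1/q$ and $q\mapsto\om=(\om_1,\dots,\om_r)$. Vectors in $\BC^r$ are multiplied coordinatewise, $|\cdot|$ is the Euclidean norm, and $\langle z,w\rangle=\Re\sum z_j\overline w_j$. The ring $\BZ[q]$ contains $1/q$, and $\xi\mapsto(\xi,\xi^*,\xi')$ maps it onto a lattice in $\BR^2\times\BC^r$. The numbers $\om_1,\dots,\om_r$ are multiplicatively independent \cite[Chapter~III]{Sa}. Hence $\om^n$ is equidistributed in the torus $\BT^r\subset\BC^r$ along every arithmetic progression.

Put $R=1/(q-1)$ and $I=(0,R)$. For a word $u=a_1\dots a_n$ in the digits $0,1$ we write $|u|=n$, $\tilde u=a_n\dots a_1$ and
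\[
[u]=\sum_{k=1}^na_kq^{n-k},\qquad T_ux=q^nx-[u],\qquad \Delta(u)=\sum_{k=1}^na_k\om^{-k}\in\BC^r.
\]
Then $T_{uv}=T_v\circ T_u$, $\Delta(uv)=\Delta(u)+\om^{-n}\Delta(v)$, and
\begin{equation}\label{eq:conj}
[u]^*=q^{1-n}[\tilde u]\in[0,qR],\qquad [u]'=\om^n\Delta(u)=\om^{-1}\overline{\Delta(\tilde u)}.
\end{equation}
A nonzero algebraic integer has norm at least $1$ in modulus, which gives Garsia's inequality
\begin{equation}\label{eq:garsia}
|[u]-[v]|\ge(qR)^{-1}n^{-2r}\qquad\text{if } |u|=|v|=n \text{ and } [u]\ne[v].
\end{equation}
If $T_ux\in I$, we call $T_ux$ a \emph{descendant} of $x$ of \emph{generation} $|u|$. Note that $T_u^{-1}I\subset I$ for every $u$.

Define $S:I\to I$ by $Sx=T_0x$ for $x<R/2$ and $Sx=T_1x$ for $x\ge R/2$. Let $s_n(x)$ be the word formed by the first $n$ digits which $S$ uses on $x$. Put
\[
B=\Bigl[\frac{R-1}2,\frac{R+1}2\Bigr],\qquad \kappa=\frac{R-1}8,\qquad K=B+[-2\kappa,2\kappa]=[2\kappa,R-2\kappa].
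\]
Then $SB\subset B$, $SK\subset K$, and every compact subset of $I$ is mapped into $B$ by some power of $S$. So for large $n$ we may define
\[
V_n(x,w)=\max\{\langle\Delta(u),w\rangle\mid |u|=n,\ T_ux\in B\},\qquad x\in K,\ w\in\BC^r.
\]

We shall also use the interval $O=[p_1,p_2]$, where $p_1=1/(q^2-1)$ and $p_2=qp_1=R-p_1$. A point of $(0,p_2]$ is brought into $O$ by repeating the digit $0$, and a point of $[p_1,R)$ by repeating the digit $1$. Since $q^2<q+1$, the intervals
\begin{equation}\label{eq:O}
T_0O=[p_2,qp_2]\quad\text{and}\quad T_1O=[p_2-1,p_1]
\end{equation}
are compact subsets of $I$. Thus at a point of $O$ we may use either digit and return to $O$ in a bounded number of steps.

\begin{lemma}\label{lem:cover}
Let $J,D\subset I$ be intervals. Then $D$ contains finitely many disjoint intervals of the form $T_u^{-1}J$ whose total length is as close to $|D|$ as we please.
\end{lemma}

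\begin{proof}
The midpoint of $D$ lies in some $T_u^{-1}I$ of length between $|D|/(2q)$ and $|D|/2$. Then $T_u^{-1}J\subset D$ has length at least $|J||D|/(2qR)$. Remove it and repeat the argument in the remaining intervals.
\end{proof}

\begin{lemma}\label{lem:conj}
Some $j$ satisfies $\om_j+\overline\om_j<-1$.
\end{lemma}

\begin{proof}
The algebraic integer $t_0=q+1/q\in(2,\sqrt5)$ has the other conjugates $t_j=\om_j+\overline\om_j$, $1\le j\le r$, which are irrational. Suppose that they all lie in $(-1,2)$. If $r=1$, then $(t_0-2)(2-t_1)$ is an integer in $(0,1)$, which is impossible.

Let $r\ge2$. Put $F(s)=(1+s)s^4(1-s^2)^6$ and $s_j=t_j^2-t_j-1$. Then $1<s_0<1.764$, so $0<F(s_0)<2400$. For $j\ge1$ we have $s_j\in[-\frac54,1]$. On the intervals $[-\frac54,-1]$, $[-1,\frac34]$ and $[\frac34,1]$ the function $|F|$ is bounded by
\[
|F(-\tfrac54)|,\qquad \tfrac74\cdot\tfrac1{16}(\tfrac34)^6\qquad\text{and}\qquad 2(\tfrac7{16})^6
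\]
respectively, and each of these numbers is less than $0.02$. The norm of $F(s_0)$ is therefore a nonzero integer of modulus less than $2400\cdot0.02^2<1$, a contradiction.
\end{proof}

From now on the conjugates are numbered so that $\tau:=\om_1+\overline\om_1<-1$.

\begin{lemma}\label{lem:one}
There is $c_1>0$ such that $V_n(x,(w_1,0,\dots,0))\ge c_1n|w_1|$ for all large $n$, all $x\in K$ and all $w_1\in\BC$.
\end{lemma}

\begin{proof}
Let $|w_1|=1$ and put $g_n=\Re\bigl(\overline w_1\om_1^{-n}/(\om_1-1)\bigr)$. Then $g_{n+2}=\tau g_{n+1}-g_n$, and the pair $(g_n,g_{n+1})$ stays on a fixed ellipse around the origin. To a word $u$ of length $n$ and a \emph{label} $a\in\{0,1\}$ we attach the score
\[
\Re(\overline w_1\Delta_1(u))+ag_n.
\]
Appending the digit $a$ does not change the score, because $g_n-g_{n+1}=\Re(\overline w_1\om_1^{-n-1})$. Changing the label from $0$ to $1$ adds $g_n$, and the opposite change subtracts $g_n$.

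Suppose that $y=T_ux\in O$ and that the label is $0$. Write $(\alpha,\beta)=(g_n,g_{n+1})$ and consider the following five moves.
\[
\begin{array}{c|c|c|l}
\text{move}&\text{digits appended}&\text{new label}&\text{gain in the score}\\ \hline
1&0&1&\beta\\
2&1&0&\alpha-\beta\\
3&10&1&(\tau-1)\beta\\
4&101&0&\tau\alpha+(\tau-\tau^2)\beta\\
5&011&0&\tau\alpha+(2-\tau^2)\beta
\end{array}
\]
Call a move available if it ends in $(0,p_2]$ with label $0$ or in $[p_1,R)$ with label $1$. After an available move we return to $O$ by appending copies of the label, at no cost.

Moves 1 and 2 are always available, by \eqref{eq:O}. If $T_{10}y\ge p_1$, then $T_{10}y\in O$, so moves 3 and 4 are available. If $T_{10}y<p_1$, then move 5 is available, because
\[
0<\frac{1+q-q^2}{q^2-1}=T_{011}p_1\le T_{011}y=qT_{10}y-(1+q-q^2)<p_2.
\]
In either case some available move has a positive gain. Indeed, suppose that all the available gains are $\le0$. In the first case moves 1 and 3 give $\beta=0$. In the second case, adding $|\tau|$ times the second gain to the fifth gives $(2-\tau)(1+\tau)\beta\le0$, so $\beta\ge0$, and again $\beta=0$. In both cases we then have $\alpha\le0$ and $\tau\alpha\le0$, so $\alpha=\beta=0$, which is impossible. By compactness of the ellipse, the best available gain is at least a constant $\delta>0$. The case of label $1$ follows by the symmetry $x\mapsto R-x$, which exchanges the digits and reverses the signs of the gains.

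Starting from $x\in K$, we go to $O$ and then keep making the best available move. All the points visited lie in a fixed compact subset of $I$, and each return to $O$ takes a bounded number of digits and gains at least $\delta$. We stop a bounded number of digits before the $n$th and use $S$ to finish in $B$.
\end{proof}

For the other conjugates we begin with an estimate on average. Below, $\Var\rho$ is the total variation on $\BR$ of a function $\rho$ supported in $K$; it bounds $\sup|\rho|$. Let $\Lk$ be the transfer operator of $S:K\to K$, so that $\Lk\rho$ is the density of the image of $\rho\,dx$. By a theorem of Hofbauer and Keller \cite[Theorem~1]{HK} on piecewise expanding maps, as operators on functions of bounded variation
\begin{equation}\label{eq:HK}
\Lk^n=\sum_{i=1}^k\lambda_i^n\Pi_i+O(\gamma^n),
\end{equation}
where $\gamma<1$, the $\lambda_i$ are distinct roots of unity, $\lambda_1=1$, and the $\Pi_i$ are bounded projections. No $\om_j$ is a root of unity, so summing geometric series gives, uniformly in $n$,
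\begin{equation}\label{eq:base}
\Bigl|\int\Delta(s_n(x))\rho(x)\,dx\Bigr|=\Bigl|\sum_{k=1}^n\om^{-k}\int_{R/2}^R\Lk^{k-1}\rho\,dx\Bigr|\le C\Var\rho.
\end{equation}

\begin{lemma}\label{lem:average}
There is $C_0$ with the following property. Given $j\le r$ and $A>0$, for all large $n$ we have
\[
\int V_n(x,w)\rho(x)\,dx\ge A|w_j|-C_0|w|\Var\rho
\]
for every $w\in\BC^r$ and every probability density $\rho$ on $K$ of bounded variation.
\end{lemma}

\begin{proof}
We first find two expansions of one point along which $\Delta_j$ behaves very differently; the choice of signs is borrowed from \cite{AK}. Let $v_k=1$ if $\Re\om_j^{-k}>0$ and $v_k=0$ otherwise, and put $x_0=\sum_{k\ge1}v_kq^{-k}$. The runs of equal digits in $(v_k)$ have bounded length, so the points $T_{v_1\dots v_n}x_0$ stay in a compact subset of $I$. Build a second expansion $(u_k)$ of $x_0$ by taking $u_k=1-v_k$ whenever the current point is in $O$, and the digit leading towards $O$ otherwise. It also stays in a compact subset of $I$, and the set of $k$ with $u_k\ne v_k$ has bounded gaps. By equidistribution,
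\[
\Re\sum_{k\le n}(v_k-u_k)\om_j^{-k}=\sum_{k\le n,\ u_k\ne v_k}|\Re\om_j^{-k}|\longrightarrow\infty.
\]
Truncate both expansions and append a bounded number of digits using $S$. This gives words $u,v$ of equal length with $T_ux_0,T_vx_0\in B$ and $|\Delta_j(u)-\Delta_j(v)|\ge4A$. If $J$ is the interval of length $\kappa q^{-|u|}$ centred at $x_0$, then $T_uJ,T_vJ\subset K$.

By Lemma~\ref{lem:cover}, finitely many disjoint intervals $T_s^{-1}J$ cover $K$ up to measure $1/A$. Call them good, and attach to $T_s^{-1}J$ the words $su$ and $sv$. Cut the rest of $K$ into intervals of length between $\kappa q^{-\ell}/2$ and $\kappa q^{-\ell}$, with $\ell$ large, and attach to each of them two copies of $s_\ell(x)$, where $x$ is its midpoint. We obtain a finite partition of $K$ into intervals $J_i$, with words $u^i,v^i$ of a common length $\ell_i$, such that
\[
T_{u^i}J_i,\ T_{v^i}J_i\subset K,\qquad \sum_iq^{-\ell_i}\le2R/\kappa.
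\]
For $x\in J_i$ put $G(x,w)=\max\{\langle\Delta(u^i),w\rangle,\langle\Delta(v^i),w\rangle\}$, and let $\overline G(x,w)$ be the mean of $G(x,\theta w)$ over $\theta\in\BT^r$. Then
\[
\overline G(x,w)=\frac12\int_{\BT^r}|\langle\Delta(u^i)-\Delta(v^i),\theta w\rangle|\,d\theta\ge\frac14|\Delta_j(u^i)-\Delta_j(v^i)|\,|w_j|,
\]
since the $L^1$ norm bounds each Fourier coefficient. Thus $\overline G\ge0$ everywhere, and $\overline G\ge A|w_j|$ on the good intervals.

Fix $t$ and let $n$ be large. For $x\in K$ form a word of length $n$ in three parts. First use $S$ for $t$ steps, arriving in some $J_i$. Next use whichever of $u^i,v^i$ attains $G(\,\cdot\,,\om^tw)$ on $J_i$. Then use $S$ until the end, which lies in $B$. The part of $\rho\,dx$ that passes through $J_i$ enters the third stage with a density of variation
\[
q^{-\ell_i}\Var(1_{J_i}\Lk^t\rho)\le Cq^{-\ell_i}\Var\rho.
\]
Applying \eqref{eq:base} to the first and third parts, we get
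\[
\int V_n(x,w)\rho\,dx\ge\int G(x,\om^tw)\,\Lk^t\rho\,dx-C|w|\Var\rho,
\]
with $C$ independent of $A$, $t$ and $n$. Average this over $0\le t<N$. By \eqref{eq:HK} and the equidistribution of $\om^t$ along progressions, for large $N$ the average of the integral on the right is within $|w|\Var\rho$ of $\int\overline G\,\Pi_1\rho\,dx$, uniformly in $w$ and $\rho$. Finally, $\Pi_1\rho$ is a probability density bounded by $C\Var\rho$, so
\[
\int\overline G\,\Pi_1\rho\,dx\ge A|w_j|\,(1-CA^{-1}\Var\rho).\qedhere
\]
\end{proof}

\section{Main results}

To pass from Lemma~\ref{lem:average} to a statement about every point, we choose the digits by means of a Markov chain. Fix a unit vector $w\in\BC^r$ and a large integer $b$, and put
\[
Q=q^b,\qquad \e=(b+1)^{-2},\qquad C_1=6\sqrt r/c_1,\qquad H=C_1/\e+b+1.
\]
We assume that $Q\ge\max\{2,R\}$, that $c_1b\ge2$, and that Lemma~\ref{lem:one} holds for $n=b$. The states of the chain are
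\[
X=(x,\sigma),\quad \sigma=(\theta,h),\qquad X\in\Omega=K\times\BT^r\times[-H,H],
\]
and we write $w_\sigma=\overline\theta\,(w_1-\e h,w_2,\dots,w_r)$. Note that $|w_\sigma|\le C_1+2$.

For $i\in\BZ$ let $x^i=i\kappa/Q$, and let $\psi_i(x)=\cos^2\bigl(\pi Q(x-x^i)/(2\kappa)\bigr)$ for $|x-x^i|\le\kappa/Q$ and $\psi_i(x)=0$ otherwise. These functions form a $C^1$ partition of unity, and
\[
\sum_i|\psi_i'|\le\Gamma Q,\qquad\text{where }\Gamma=\pi/\kappa.
\]
Let $U_i$ be the set of words $u$ of length $b$ for which $T_ux^i$ is within $\kappa$ of $B$. If $\psi_i(x)>0$, then $T_ux\in B$ implies $u\in U_i$, which in turn implies $T_ux\in K$.

One step of the chain is as follows. Choose $i$ with probability $\psi_i(x)$. Choose $u\in U_i$ with probability proportional to the positive part of
\[
1+\langle\Delta(u),w_\sigma\rangle-\max_{v\in U_i}\langle\Delta(v),w_\sigma\rangle.
\]
Choose $\zeta$ uniformly in $[-1,1]$, independently of everything else. Put $D=\theta\Delta(u)$ and move to
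\[
\bigl(T_ux,\ \om^{-b}\theta,\ h+\Re D_1+\zeta\bigr).
\]
The rule for $u$ is of the ``drift plus penalty'' type used in stochastic control \cite{Ne}. It guarantees that
\begin{equation}\label{eq:rule}
\langle D,w\rangle-\e h\Re D_1=\langle\Delta(u),w_\sigma\rangle\ge V_b(x,w_\sigma)-1.
\end{equation}
By Lemma~\ref{lem:one}, $V_b(x,w_\sigma)\ge c_1b\e|h|-\sqrt r\,b$. Hence, if $\e|h|\ge C_1$, then \eqref{eq:rule} gives $-h\Re D_1\ge c_1b|h|/2\ge|h|$, so that $h$ cannot move away from the origin. Since $|\Re D_1+\zeta|\le b+1$, the chain stays in $\Omega$. Its transition operator $P$ maps continuous functions to continuous functions.

For a finite measure $m$ on $\Omega$ put $\Var m=\sup\int\partial_xf\,dm$. The supremum is taken over all \emph{test functions}, by which we mean continuous functions $f$ on $\BR\times\BT^r\times\BR$ with $|f|\le1$ and $\partial_xf$ continuous. If $m$ is a probability measure with $\Var m<\infty$, then the conditional laws of $x$ given $\sigma$ have densities $\rho_\sigma$, and $\int\Var\rho_\sigma\,dm=\Var m$.

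The point of the next lemma is that its bound does not depend on $b$. The use of entropy and separation to locate a scale is inspired by \cite{Ho}, and \eqref{eq:LY} is an inequality of Lasota--Yorke type \cite{LY}.

\begin{lemma}\label{lem:smooth}
Every stationary probability measure $\nu$ of the chain satisfies $\Var\nu\le2\Gamma$.
\end{lemma}

\begin{proof}
By the ergodic decomposition we may assume that $\nu$ is ergodic. In this proof $c$ and $C$ denote positive constants which may depend on $b$.

\smallskip\noindent
\textbf{Step 1.} Let $f$ be a test function. The formula defining $Pf$ makes sense for all real $x$ and $h$, if we sum over those $i$ for which $U_i\ne\emptyset$, and it defines a test function. Differentiating it gives $|\partial_xPf-Q\,P(\partial_xf)|\le\Gamma Q$. Therefore
\begin{equation}\label{eq:LY}
\Var(mP)\le Q^{-1}\Var m+\Gamma\,m(\Omega).
\end{equation}
Two copies of the chain at $(x,\sigma)$ and $(\hat x,\sigma)$ can be coupled so that they choose the same $i$, $u$ and $\zeta$, except with probability at most $\Gamma Q|\hat x-x|/2$. When they do, their $\sigma$-coordinates remain equal and $\hat x-x$ is multiplied by $Q$. Over $k$ steps this yields
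\begin{equation}\label{eq:couple}
|P^kf(\hat x,\sigma)-P^kf_s(x,\sigma)|\le2\Gamma|s|,\qquad s=Q^k(\hat x-x),
\end{equation}
where $f_s(x,\sigma)=f(x+s,\sigma)$.

\smallskip\noindent
\textbf{Step 2.} Let $X_n=(x_n,\sigma_n)$ be the chain with $X_0$ distributed according to $\nu$. For a large $n$ let $\mu$ be the conditional law of $x_n$ given $(X_0,\sigma_n)$. It is a random measure with finite support.

Let $u$ be the word of length $bn$ used in the first $n$ steps. Given $X_0$, the point $x_n$ determines $[u]$, and hence $\Delta(u)$, by \eqref{eq:conj}. Moreover, $\theta_n$ is determined by $X_0$, and
\[
h_n=h_0+\Re(\theta_0\Delta(u))_1+\zeta_1+\dots+\zeta_n.
\]
The density of $\zeta_1+\dots+\zeta_n$ is at most $Cn^{-1/2}$. So, given $X_0$, the pair $(x_n,h_n)$ has a density $p(y,h)\le Cn^{-1/2}$ with respect to the product of counting measure and Lebesgue measure. Consequently,
\[
\BE\,\mu\{x_n\}=\BE\int_{-H}^H\frac{\sum_yp(y,h)^2}{\sum_yp(y,h)}\,dh\le Cn^{-1/2}.
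\]

Let $\beta_k=\mu[x_n-Q^{-k},x_n+Q^{-k}]$ and $\varrho_k=\beta_k/\beta_{k+1}\ge1$. Then $\beta_{-1}=1$, and \eqref{eq:garsia} shows that $\beta_k=\mu\{x_n\}$ for $k\ge C\log n$. By Jensen's inequality,
\begin{equation}\label{eq:entropy}
\sum_{-1\le k\le C\log n}\BE\log\varrho_k\ge\tfrac12\log n-C.
\end{equation}
For every interval $J$ of length at most $t$ we clearly have
\begin{equation}\label{eq:local}
\int_J\frac{d\mu(y)}{\mu[y-t,y+t]}\le1.
\end{equation}
With $t=Q^{-k-1}$ and Fubini's theorem, this gives $\BE\varrho_k\le3Q$. Since $\log\varrho\le\sqrt\varrho\,(1-1/\varrho)$ for $\varrho\ge1$, the Cauchy--Schwarz inequality gives
\[
\BE\log\varrho_k\le\bigl(3Q\,\BE(1-1/\varrho_k)\bigr)^{1/2}.
\]
In view of \eqref{eq:entropy}, for each large $n$ there is $k=k(n)\ge c\log n$ with $\BE(1-1/\varrho_k)\ge c$.

For this $k$, draw $\hat x$ from the normalized restriction of $\mu$ to $[x_n-Q^{-k},x_n+Q^{-k}]$, and put $\hat X=(\hat x,\sigma_n)$. The event
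\[
\mathcal E=\{Q^{-k-1}<|\hat x-x_n|\le Q^{-k}\}
\]
has probability $\BE(1-1/\varrho_k)\ge c$. By \eqref{eq:local}, the law of $(X_0,\hat X)$ is at most twice the law of $(X_0,X_n)$.

\smallskip\noindent
\textbf{Step 3.} Fix $j\ge1$ and put $t=k(n)-j$, so that $t\to\infty$ as $n\to\infty$. Let $f$ be a test function. The norms $\|P^tf\|$ in $L^2(\nu)$ are nonincreasing in $t$, so
\[
\BE|P^tf(X_n)-P^{t+n}f(X_0)|^2=\|P^tf\|^2-\|P^{t+n}f\|^2\longrightarrow0.
\]
By the end of Step~2, the left side also tends to $0$ when $X_n$ is replaced by $\hat X$. Hence $\BE|P^tf(\hat X)-P^tf(X_n)|\to0$.

On $\mathcal E$ the number $s=Q^t(\hat x-x_n)$ satisfies $Q^{-j-1}<|s|\le Q^{-j}$. On $\Omega$ we then have $|f_s-f-s\,\partial_xf|\le\delta_j|s|$, where $\delta_j=\delta_j(f)\to0$ as $j\to\infty$. So \eqref{eq:couple} shows that on $\mathcal E$
\[
|P^t(\partial_xf)(X_n)|\le2\Gamma+\delta_j+Q^{j+1}|P^tf(\hat X)-P^tf(X_n)|.
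\]
Define a measure $m_{n,j}$ by $\int g\,dm_{n,j}=\BE\bigl(1_{\mathcal E}P^tg(X_n)\bigr)$. It does not depend on $f$, it is dominated by $\nu$, its mass is at least $c$, and
\[
\limsup_{n\to\infty}\int\partial_xf\,dm_{n,j}\le2\Gamma+\delta_j.
\]
Take weak limits along subsequences, first in $n$ and then in $j$. We obtain a nonzero measure $m\le\nu$ with $\Var m\le2\Gamma$.

By the mean ergodic theorem, the averages of $m,mP,\dots,mP^{N-1}$ converge weakly to $m(\Omega)\nu$. By \eqref{eq:LY}, $\limsup_N\Var(mP^N)\le2\Gamma\,m(\Omega)$. As $\Var$ is convex and lower semicontinuous, the lemma follows.
\end{proof}

We can now steer all the conjugates at once.

\begin{thm}\label{thm:steer}
\begin{enumerate}
\item[(i)] For every open interval $J\subset I$ there is $N(J)$ such that each $x\in K$ has a descendant in $J$ of generation at most $N(J)$.
\item[(ii)] There are $c_2,C_2>0$ with the following property. If $K'\subset I$ is compact and $n\ge n(K')$, then for all $x\in K'$ and $z\in\BC^r$ with $|z|\le c_2n$ there is a word $u$ of length $n$ such that
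\[
T_ux\in K\qquad\text{and}\qquad|\Delta(u)-z|\le C_2.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) The points which have a descendant in $J$ form an open set, and this set has full measure in $I$ by Lemma~\ref{lem:cover}. Start any of our chains from $x$ and take a weak limit of the time averages of its laws. This limit is stationary, so its $x$-marginal is absolutely continuous by Lemma~\ref{lem:smooth}. The marginal is carried by the closure of the set of descendants of $x$. Hence some descendant of $x$ lies in the above open set, and so does $x$. The uniform bound follows from the compactness of $K$.

\smallskip\noindent
(ii) We claim that for each unit vector $w$ there is $N_w$ such that every $x\in K$ admits a word $u$ of length $N_w$ with $T_ux\in K$ and $\langle\Delta(u),w\rangle\ge1$. If $w_2=\dots=w_r=0$, this is Lemma~\ref{lem:one}. Otherwise take $j\ge2$ with $w_j\ne0$, and choose $A$ so that
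\[
A|w_j|\ge2\Gamma C_0(C_1+2)+3.
\]
Consider the chain defined by $w$ and by an integer $b$ so large that Lemma~\ref{lem:average} holds with $n=b$. Let $\nu$ be any stationary probability measure. The $j$th coordinate of $w_\sigma$ has modulus $|w_j|$. Applying Lemma~\ref{lem:average} to the densities $\rho_\sigma$ and then Lemma~\ref{lem:smooth}, we get $\int V_b(x,w_\sigma)\,d\nu\ge3$. Since $\BE h^2$ does not change in one step,
\[
2\,\BE(h\Re D_1)=-\BE(\Re D_1+\zeta)^2\ge-1/\e.
\]
Now \eqref{eq:rule} gives $\BE\langle D,w\rangle\ge3-1-\frac12=\frac32$.

Thus the continuous function $g(X)=\BE(\langle D,w\rangle\mid X)$ has integral at least $\frac32$ with respect to every stationary measure. It follows that $\sum_{t<N}P^tg\ge N$ on all of $\Omega$ for some $N$; otherwise a weak limit of time averages would be a stationary measure with $\int g\,d\nu\le1$. If the chain starts with $\theta=(1,\dots,1)$, the sum of the first $N$ vectors $D$ equals $\Delta(u)$, where $u$ is the word used. The claim follows, with $N_w=bN$.

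By compactness of the unit sphere, there is $N$ such that for every unit vector $w$ and every $x\in K$ some word $v$ of length at most $N$ satisfies $T_vx\in K$ and $\langle\Delta(v),w\rangle\ge\frac12$. Given $x\in K'$ and $z$, first use $S$ for a bounded number of steps to enter $K$. Suppose that a word $u$ has been built, and put $e=z-\Delta(u)$. Append the word $v$ corresponding to the direction of $\om^{|u|}e$ (to any direction if $e=0$). The new error $\hat e$ satisfies
\[
|\hat e|^2\le|e|^2-|e|+rN^2.
\]
So $|e|$ decreases by at least $\frac14$ when $|e|\ge2rN^2$, and otherwise $|\hat e|\le3rN^2$. Continue until fewer than $N$ digits remain, and supply these using $S$. This proves (ii) with $c_2=1/(5N)$ and $C_2=4rN^2$.
\end{proof}

Theorem~\ref{thm:steer} leaves a bounded error, which the next lemma will remove. The equivalence relation in its proof is the stability relation from the theory of synchronizing automata \cite{CKK}.

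\begin{lemma}\label{lem:merge}
If $x_1,\dots,x_k\in I$ are congruent modulo $\BZ[q]$, then there are words $u_1,\dots,u_k$ of equal and arbitrarily large length such that $T_{u_1}x_1=\dots=T_{u_k}x_k\in I$.
\end{lemma}

\begin{proof}
Say that $x,y\in I$ \emph{meet} if $T_ux=T_vy\in I$ for some words of equal length. Call a finite subset of $I$ \emph{free} if its points are congruent modulo $\BZ[q]$ and no two of them meet. If the points of a free set are replaced by descendants of one generation, the result is a free set of the same size.

Let $\{x_1,\dots,x_k\}$ be free, with $x_i=x_1+\xi_i$, and let $J\subset I$ be an open interval. By Theorem~\ref{thm:steer}, there are words $u_1$ of arbitrarily large length $n$ with $T_{u_1}x_1\in J$ and $\Delta(u_1)$ bounded independently of $n$. For $i\ge2$ the same theorem gives $u_i$ of length $n$ with $T_{u_i}x_i\in K$ and $|\Delta(u_i)-\Delta(u_1)-\xi_i'|\le C_2$. By \eqref{eq:conj}, for large $n$ the differences
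\[
T_{u_i}x_i-T_{u_1}x_1=q^n\xi_i-[u_i]+[u_1]
\]
lie in the finite set $F=\{\xi\in\BZ[q]\mid|\xi|\le R,\ |\xi^*|\le qR+1,\ |\xi'|\le C_2\}$. In particular, free sets have bounded size.

Apply this construction to a free set of the largest size, and let $J$ shrink to a given point $x\in I$. Along a subsequence we get free sets $y+F_0$ with $y\to x$, where $F_0\subset F$ is fixed, $0\in F_0$, and the points other than $y$ lie in $K$. If two points meet, then so do their images under a small translation. Therefore $x+F_0$ is free. So every $x\in I$ belongs to a free set of the largest size. It follows that \emph{any two descendants of $x$ of the same generation meet}, since otherwise we could form a larger free set.

Write $x\sim y$ if every descendant of $x$ meets every descendant of $y$ of the same generation. This relation is transitive. Indeed, if $x\sim y\sim z$, we can first merge a descendant of $x$ with a descendant of $y$, and then merge the result with a descendant of $z$. Now suppose that $y,y+t\in I$, where $t=[u]-[v]$ and $|u|=|v|$. These two points are descendants of $T_u^{-1}y$ of the same generation, so $y\sim y+t$.

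Taking $t=1$, we see that $\sim$ induces an equivalence relation on $\BR/\BZ$. Put $t_1=q-1$, and let $t_{j+1}$ be $qt_j$ minus the nearest integer. Since $q<\varphi$, we have $|qt_j|<1$ and $|t_j|<R-1$ for all $j$. The first inequality shows that $t_j$ is the value at $q$ of a monic polynomial of degree $j$ with coefficients $0,\pm1$; so it has the form $[u]-[v]$. The second shows that every class modulo $1$ contains a point $y$ with $y,y+t_j\in I$. Hence each class is equivalent to its translate by $t_j$. As $1,t_1,t_2,\dots$ generate the group $\BZ[q]$, any two congruent points of $I$ meet. It remains to merge $x_1,\dots,x_k$ one at a time, and then to prolong the words using $S$.
\end{proof}

Every $\xi\in Y_n(q)$ satisfies $0\le q^{-n}\xi\le qR$, $0\le\xi^*\le qR$ and $|\xi'|\le\sqrt r\,(n+1)$. Our central result is a converse.

\begin{thm}\label{thm:box}
Let $q<\varphi$ be a Salem number. There is $c>0$ such that for every $\delta>0$ and all $n\ge n(\delta)$ the set $Y_n(q)$ contains every $\xi\in\BZ[q]$ with
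\[
\delta\le q^{-n}\xi\le\frac q{q-1}-\delta,\qquad \delta\le\xi^*\le\frac q{q-1}-\delta,\qquad|\xi'|\le cn.
\]
\end{thm}

\begin{proof}
We choose the leading digits by expanding $\xi$ and the trailing digits by expanding $\xi^*$, and we join them by one of finitely many prepared words. Let $M$ be the finite set consisting of $1$ and of all $m\in\BZ[q]$ with
\[
|m|\le R+2,\qquad m^*/q\in[\kappa,R-\kappa],\qquad|m'|\le C_2.
\]
By Lemma~\ref{lem:merge} there are $z\in I\cap\BZ[q]$ and words $v_m$ of a common length $\ell$, with $2Rq^{-\ell}\le\kappa$, such that $T_{v_m}(m^*/q)=z$ for all $m\in M$. Thus $[v_m]=q^{\ell-1}m^*-z$, and \eqref{eq:conj} gives
\begin{equation}\label{eq:seed}
[\tilde v_m]=m+\eta_0,\qquad\text{where }\eta_0=-q^{\ell-1}z^*,\quad|\eta_0^*/q|\le Rq^{-\ell}.
\end{equation}
Since $1+\eta_0=[\tilde v_1]\in[0,q^\ell R]$, the open interval $J=\{t\in I\mid|q^\ell t-\eta_0|<2\}$ is nonempty.

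Let $\xi$ be as in the statement, with $c=c_2/4$. The points $x=q^{-n-1}\xi$ and $y=\xi^*/q$ lie in a compact subset of $I$ which depends only on $\delta$. By Theorem~\ref{thm:steer} there is a word $u$ of length $n/2+O(1)$ with $T_ux\in J$ and $|\Delta(u)|=O(1)$. Put $k=n+1-|u|-\ell$, so that $k\ge n/3$. For a word $v$ of length $k$ consider
\[
\eta=q^{-k}(\xi-[v])-q^\ell[u]\in\BZ[q].
\]
By \eqref{eq:conj},
\begin{gather*}
\eta=q^\ell T_ux-q^{-k}[v],\qquad \eta^*/q=T_{\tilde v}y-q^{-\ell-1}[u]^*,\\
|(\eta-\eta_0)'|=|\Delta(\tilde v)-z_0|,
\end{gather*}
where $z_0\in\BC^r$ does not depend on $v$ and $|z_0|\le|\xi'|+O(1)\le c_2k$. Theorem~\ref{thm:steer}~(ii) allows us to choose $v$ so that $T_{\tilde v}y\in K$ and $|\Delta(\tilde v)-z_0|\le C_2$. The three formulas and \eqref{eq:seed} then show that $m=\eta-\eta_0$ belongs to $M$. Hence $\eta=[\tilde v_m]$, and $\xi=[u\,\tilde v_m\,v]\in Y_n(q)$.
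\end{proof}

\begin{thm}\label{thm:gaps}
Let $q\in(1,2)$ be a Salem number of degree $d$. Then $L(q)=0$ if and only if $q<\varphi$. In that case there are $c,C>0$ such that
\[
\frac c{(\log k)^{d-2}}\le y_{k+1}-y_k\le\frac C{(\log k)^{d-2}}\qquad\text{for all }k\ge2,
\]
and $\#Y_n(q)\asymp n^{d-2}q^n$.
\end{thm}

\begin{proof}
As recalled in Section~1, $L(q)=1$ if $q\ge\varphi$. Let $q<\varphi$.

By a box we mean a product of two intervals and $r$ discs in $\BR^2\times\BC^r$. Every box of sufficiently large volume contains a point $(\xi,\xi^*,\xi')$ with $\xi\in\BZ[q]$. Indeed, by Dirichlet's unit theorem, multiplication by a suitable unit of $\BZ[q]$ turns it into a box of the same volume whose sides are comparable with one another, and such a box contains a fundamental domain of the lattice.

Let $X$ be large, and define $n$ by $q^n\le X<q^{n+1}$. If $C$ is large enough, we can therefore find $\xi\in\BZ[q]$ with
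\[
X<\xi\le X+Cn^{-2r},\qquad\tfrac12\le\xi^*\le1,\qquad|\xi'|\le cn,
\]
where $c$ comes from Theorem~\ref{thm:box}. That theorem applies, because $q<q/(q-1)$, and gives $\xi\in Y(q)$. Taking $X=y_k$ we get $y_{k+1}-y_k=O((\log y_k)^{-2r})$. The matching lower bound is \eqref{eq:garsia}. Summing these estimates gives $k\asymp y_k(\log y_k)^{2r}$, so $\log y_k\sim\log k$; and $2r=d-2$. The last assertion follows from the inclusions
\[
Y(q)\cap[0,q^{n+1})\subset Y_n(q)\subset Y(q)\cap[0,q^{n+1}R].\qedhere
\]
\end{proof}

\begin{cor}\label{cor:per}
Let $q<\varphi$ be a Salem number and $x\in[0,\frac1{q-1}]$. Then $x=\sum_{k\ge1}a_kq^{-k}$ for some eventually periodic sequence $(a_k)$ of zeros and ones if and only if $x\in\BQ(q)$.
\end{cor}

\begin{proof}
Necessity and the two endpoints are trivial, so let $x\in I\cap\BQ(q)$. Apply Theorem~\ref{thm:steer}~(ii) repeatedly with a fixed large $n\ge C_2/c_2$, choosing $z$ each time so as to cancel the error left by the previous step. We obtain an infinite word whose prefixes $u$ of lengths $n,2n,\dots$ satisfy $T_ux\in K$ and $|\Delta(u)|\le C_2$. The numbers $T_ux$ have a common denominator, and by \eqref{eq:conj} all their conjugates are bounded. So two of them coincide, and we may repeat the word between them forever.
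\end{proof}

\begin{rmk}
Schmidt \cite{Sc} conjectured that in a Salem base the \emph{greedy} expansion of every element of $\BQ(q)\cap[0,1)$ is eventually periodic. To our knowledge this has not been proved for any Salem number, and the heuristics of Boyd \cite{Bo} cast doubt on it in large degree. V\'avra \cite{Va} obtained eventually periodic representations by confining the conjugates to a bounded set, as we do above, but his argument needs a sufficiently large alphabet. Corollary~\ref{cor:per} uses the smallest possible one.
\end{rmk}

\begin{cor}\label{cor:newman}
Let $q$ be a Salem number. Then $-q$ is a root of a nonzero polynomial with coefficients $0,1$ if and only if $q<\varphi$. In that case $q$ is also a root of a polynomial with coefficients $\pm1$.
\end{cor}

\begin{proof}
If $-q$ is a root of such a polynomial of degree $n$, then $q^n<q^{n-1}+q^{n-3}+\cdots=q^{n+1}/(q^2-1)$, so $q<\varphi$. This bound is well known \cite{OP}.

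Conversely, let $q<\varphi$, let $n$ be large and even, and put $\xi=q+q^3+\dots+q^{n+1}$. Then $\xi'$ is bounded, $\xi^*\to q/(q^2-1)$, and $q^{-n}\xi\to q^3/(q^2-1)<q/(q-1)$. By Theorem~\ref{thm:box}, $\xi=\sum_{k\le n}a_kq^k$ with $a_k\in\{0,1\}$. Hence $-q$ is a root of
\[
x^{n+1}+\sum_{k\le n,\ k\text{ odd}}(1-a_k)x^k+\sum_{k\le n,\ k\text{ even}}a_kx^k.
\]

Finally, let $n+1$ be a large multiple of twice the order of $q$ in the unit group of $\BZ[q]/2\BZ[q]$. Then $\xi=\frac12(1+q+\dots+q^n)$ lies in $\BZ[q]$ and satisfies the hypotheses of Theorem~\ref{thm:box}. Writing $\xi=\sum a_kq^k$ gives $\sum_{k\le n}(2a_k-1)q^k=0$.
\end{proof}

\begin{rmk}
Hare and Mossinghoff \cite{HM} proved the first assertion of Corollary~\ref{cor:newman} for Salem numbers of degree at most $20$ and for certain infinite families arising from small Pisot numbers.
\end{rmk}

\section{Examples}

\begin{example}
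Let $q\approx1.50614$ be the largest root of $x^6-x^5-x^3-x+1$. It lies in $(\sqrt2,\varphi)$, so the results on $L(q)$ quoted in Section~1 do not apply. The conjugates of $q+1/q$ are the roots of $t^3-t^2-3t+1$, and $\tau\approx-1.481$. By Theorem~\ref{thm:gaps}, $L(q)=0$ and $y_{k+1}-y_k\asymp(\log k)^{-4}$.
\end{example}

\begin{example}
Every Pisot number is a limit of Salem numbers from both sides \cite[Chapter~III]{Sa}. Applying this to $\varphi$, we find numbers $q$ with $L(q)=0$ arbitrarily close to the golden ratio. So the range $q\ge\varphi$ in which $L(q)=1$ cannot be extended to any larger interval.
\end{example}

\begin{example}
Let $q\approx1.17628$ be Lehmer's number, of degree $10$. Here $L(q)=0$ was known \cite{EK}. Theorem~\ref{thm:gaps} shows that all the gaps are of order $(\log k)^{-8}$. By Corollary~\ref{cor:per}, every rational number in $[0,1]$ has an eventually periodic expansion in this base with digits $0,1$.
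\end{example}

\begin{example}\label{ex:quartic}
The Salem number $q\approx1.72208$, a root of $x^4-x^3-x^2-x+1$, exceeds $\varphi$. For this $q$ the descendants $x$ of the midpoint $R/2$ satisfy
\[
2x-R\in\{0,\ \pm1,\ \pm(q-1),\ \pm(q^2-q-1),\ \pm1/q\};
\]
compare \cite{BH}. Thus Theorems~\ref{thm:steer} and~\ref{thm:box} fail for this $q$, although $R/2$ has uncountably many expansions.
\end{example}

\section{Final remarks and open problems}

\subsection{} Our argument depends on the fact that an error in a conjugate of modulus one does not grow, so that it can be corrected at a later time. An error in a conjugate of modulus greater than one grows exponentially. We do not know how to treat such conjugates, or transcendental $q$, by this method.

\subsection{} The constants in Theorem~\ref{thm:steer} come from a compactness argument. It would be interesting to bound them in terms of $d$ and $\varphi-q$, and to bound the degrees of the polynomials in Corollary~\ref{cor:newman}.

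\subsection{} Does $\#Y_n(q)/(n^{d-2}q^n)$ converge? An answer probably requires the exact region which should replace the ball $|\xi'|\le cn$ in Theorem~\ref{thm:box}.

\subsection{} Does Corollary~\ref{cor:per} hold for any Salem number in $(\varphi,2)$, for instance the one in Example~\ref{ex:quartic}? In this range some interior points have only one expansion, so steering cannot be possible from every point.

\begin{thebibliography}{99}

\bibitem{AK} S.~Akiyama and V.~Komornik, \emph{Discrete spectra and Pisot numbers}, J. Number Theory \textbf{133} (2013), 375--390.

\bibitem{BH} P.~Borwein and K.~G.~Hare, \emph{Some computations on the spectra of Pisot and Salem numbers}, Math. Comp. \textbf{71} (2002), 767--780.

\bibitem{Bo} D.~W.~Boyd, \emph{On the beta expansion for Salem numbers of degree $6$}, Math. Comp. \textbf{65} (1996), 861--875.

\bibitem{CKK} K.~Culik~II, J.~Karhum\"aki and J.~Kari, \emph{A note on synchronized automata and road coloring problem}, Internat. J. Found. Comput. Sci. \textbf{13} (2002), 459--471.

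\bibitem{EJK90} P.~Erd\H os, I.~Jo\'o and V.~Komornik, \emph{Characterization of the unique expansions $1=\sum q^{-n_i}$ and related problems}, Bull. Soc. Math. France \textbf{118} (1990), 377--390.

\bibitem{EJK} P.~Erd\H os, I.~Jo\'o and V.~Komornik, \emph{On the sequence of numbers of the form $\e_0+\e_1q+\dots+\e_nq^n$, $\e_i\in\{0,1\}$}, Acta Arith. \textbf{83} (1998), 201--210.

\bibitem{EK} P.~Erd\H os and V.~Komornik, \emph{Developments in non-integer bases}, Acta Math. Hungar. \textbf{79} (1998), 57--83.

\bibitem{Fe} D.-J.~Feng, \emph{On the topology of polynomials with bounded integer coefficients}, J. Eur. Math. Soc. \textbf{18} (2016), 181--193.

\bibitem{Ga} A.~M.~Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. \textbf{102} (1962), 409--432.

\bibitem{HM} K.~G.~Hare and M.~J.~Mossinghoff, \emph{Negative Pisot and Salem numbers as roots of Newman polynomials}, Rocky Mountain J. Math. \textbf{44} (2014), 113--138.

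\bibitem{Ho} M.~Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem{HK} F.~Hofbauer and G.~Keller, \emph{Ergodic properties of invariant measures for piecewise monotonic transformations}, Math. Z. \textbf{180} (1982), 119--140.

\bibitem{LY} A.~Lasota and J.~A.~Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{Ne} M.~J.~Neely, \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}, Morgan \& Claypool, 2010.

\bibitem{OP} A.~M.~Odlyzko and B.~Poonen, \emph{Zeros of polynomials with $0,1$ coefficients}, Enseign. Math. \textbf{39} (1993), 317--348.

\bibitem{Sa} R.~Salem, \emph{Algebraic Numbers and Fourier Analysis}, D.~C.~Heath, Boston, 1963.

\bibitem{Sc} K.~Schmidt, \emph{On periodic expansions of Pisot numbers and Salem numbers}, Bull. London Math. Soc. \textbf{12} (1980), 269--278.

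\bibitem{SS} N.~Sidorov and B.~Solomyak, \emph{On the topology of sums in powers of an algebraic number}, Acta Arith. \textbf{149} (2011), 337--346.

\bibitem{Va} T.~V\'avra, \emph{Periodic representations in Salem bases}, Israel J. Math. \textbf{242} (2021), 83--95.

\end{thebibliography}

\end{document}
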